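\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Gam}{\Gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}[1]{\overline{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Cyclic reduction and conjugacy in pregroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A cyclic word over a Stallings pregroup can be shortened whenever two
neighbouring letters have a product. A single induction on length shows that
the final result is independent of the order of these steps, up to two
elementary moves. This yields a short proof of the theorems of Diekert, Duncan
and Myasnikov on conjugacy in the universal group of an arbitrary pregroup.
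Only the pregroup axioms are used: neither confluence results nor Stallings'
normal form theorem are assumed.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Pregroups were introduced by Stallings \cite{Stallings71} as a common setting
for arguments about reduced words in free groups, amalgamated products and
HNN-extensions. A pregroup $P$ is a set with a partial multiplication, and
Stallings' theorem says when two reduced words over $P$ are equal in its
universal group $U(P)$. The corresponding question for conjugacy was answered
by Diekert, Duncan and Myasnikov \cite{ddm12}. Their main theorem states that
if $g=g_1\cdots g_n$ and $f$ are cyclically reduced and conjugate, with
$n\ge2$, then
\[
 f=[bg_i]\,g_{i+1}\cdots g_{i-2}\,[g_{i-1}\ov b]\quad\text{in }U(P),
\]
for some $i$ and some $b\in P$. (Subscripts are read modulo $n$, and brackets
denote products in $P$.) They also describe conjugacy between words of length
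one, and prove that a natural rewriting system $C^\dag(S)$ on cyclic words is
geodesically perfect. These results are Theorem~4.6, Corollary~4.5 and
Theorem~4.4 of \cite{ddm12}, in the numbering of the arXiv version.

Here we prove all three, for every pregroup, directly from the axioms. The
proof in \cite{ddm12} starts from the strong confluence of a string rewriting
system, established in \cite{ddm10}, and from Stallings' theorem. Confluence on
cyclic words is reduced to confluence on short ones (Theorem~2.5), which is
checked by cases (Lemma~4.3). An argument with high powers of words then gives
minimality of length (Theorem~2.9 and Corollary~2.10), and a second case
analysis produces the element $b$ (Lemma~4.2).

Our simplification is to allow length preserving moves only on words which can
no longer be shortened. Then no overlap involving such a move has to be
resolved, and it is enough to compare two ways of shortening the same word. The
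only awkward pair is $[ab]c$ and $a[bc]$, where $abc$ is undefined. If the word
can be shortened at a third place, that step commutes with both of the given
ones. If it cannot, both results are already irreducible and they differ by one
move. This argument (Lemma~\ref{lem:root}) gives a complete invariant of
conjugacy classes. A short calculation (Lemma~\ref{lem:collect}) then supplies
the element $b$.

Several ingredients are known. The induction follows the pattern of Newman's
diamond lemma \cite{Newman42}. The device of comparing two reductions through a
third appears in the work of Winkler and Buchberger \cite{WB86}, and our use of
it is closest to the uniqueness theorem for roots of Hog-Angeloni and Matveev
\cite[Theorem~1]{HM08}. The two moves are the length preserving rules of
\cite{ddm12}, and Lemma~\ref{lem:slide} is due to Stallings; see also
\cite[Lemma~3.2]{ddm12}. The statement of Lemma~\ref{lem:collect} is part of
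\cite[Lemma~4.2]{ddm12}, and it also follows from the transitivity of cyclic
interleaving proved by Holt et al.\ \cite[Section~4.1]{Holt21}. For elements of
finite order, conjugation in $U(P)$ has been studied by Lemoine and Molinier
\cite[Section~2.2]{LM23}, using Stallings' theorem. Everything needed for the
three results is proved below.

Section~\ref{sec:prelim} fixes the terminology for cyclic words.
Section~\ref{sec:pregroup} recalls pregroups and defines the moves and the
system $C^\dag(S)$. The three results are proved in Section~\ref{sec:conj}, as
Theorem~\ref{thm:perfect}, Corollary~\ref{cor:length} and
Theorem~\ref{thm:main}. In Section~\ref{sec:examples} we specialise the last of
them to amalgamated products and HNN-extensions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Cyclic words}

A \emph{cyclic word} is a word considered up to cyclic permutation, and the
cyclic word represented by $w$ is denoted $w_\sim$. A cyclic word of length
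$n\ge2$ is pictured as $n$ letters written round an oriented circle. They are
separated by $n$ \emph{gaps}. Two gaps are \emph{adjacent} if they lie on the
two sides of one letter. For example, $(ab)_\sim$ has two gaps, one from $a$ to
$b$ and one from $b$ to $a$.

\subsection{Geodesically perfect systems}

Let $G$ be a group generated as a monoid by a set $\Gam$, which may be
infinite. A cyclic word over $\Gam$ determines a conjugacy class of $G$. It is
\emph{geodesic} if no shorter cyclic word determines the same class. Consider a
system of rules on cyclic words, each of which preserves the conjugacy class
and is either length reducing, or length preserving and reversible. Following
\cite{ddm12}, the system is \emph{geodesically perfect} if
\begin{enumerate}
\item every maximal sequence of length reducing steps ends in a geodesic, and
\item any two geodesics derived from the same cyclic word are joined by a
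sequence of length preserving steps.
\end{enumerate}
In particular, such a system is confluent.

\section{Pregroups and their rewriting systems}\label{sec:pregroup}

A \emph{pregroup} consists of a set $P$, an element $\eps\in P$, an involution
$a\mapsto\ov a$ and a partial multiplication. When the product of $a$ and $b$
exists we say that $ab$ is \emph{defined}, and we write $[ab]$ for its value,
to distinguish it from the word $ab$. The axioms are these.
\begin{enumerate}[(P1)]
\item $a\eps$ and $\eps a$ are always defined, with value $a$.
\item $a\ov a$ and $\ov aa$ are always defined, with value $\eps$.
\item If $ab$ is defined then $\ov b\,\ov a$ is defined, with value
$\ov{[ab]}$.
\item Let $ab$ and $bc$ be defined. If one of $[ab]c$ and $a[bc]$ is defined,
then both are, and they have the same value. In this case we say that $abc$ is
\emph{defined}, and call the value $[abc]$.
\item If $ab$, $bc$ and $cd$ are defined, then so is at least one of $abc$ and
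$bcd$.
\end{enumerate}
The axioms are unchanged if the order of all products is reversed, so each of
their consequences has a \emph{mirror image}. Applying (P4) to $\ov a,a,b$ and
to $a,b,\ov b$ gives the cancellation laws
\begin{equation}\label{eq:cancel}
 [\ov a[ab]]=b\quad\text{and}\quad[[ab]\ov b]=a
 \qquad\text{whenever $ab$ is defined.}
\end{equation}

The \emph{universal group} $U(P)$ is the semigroup of non-empty words over $P$
modulo the relations $ab=[ab]$. By (P1) and (P2) it is a group, with identity
$\eps$.

\subsection{Contractions, slides and flips}

\begin{lemma}[Stallings]\label{lem:slide}
Suppose that $xy$ is undefined, and that $x'=[xc]$ and $y'=[\ov cy]$ exist.
Then the following hold, for all $z\in P$.
\begin{enumerate}[1.)]
\item $x=[x'\ov c]$ and $y=[cy']$, and $x'y'$ is undefined.
\item $zx$ is defined if and only if $zx'$ is, and then $[zx]c$ is defined.
\item $yz$ is defined if and only if $y'z$ is, and then $\ov c[yz]$ is defined.
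\end{enumerate}
\end{lemma}

\begin{proof}
The equalities in 1.) are instances of \eqref{eq:cancel}. Since $x[cy']=xy$ is
undefined, so are $xcy'$ and $[xc]y'=x'y'$, by (P4).

If $zx$ is defined, then (P5) for $z,x,c,y'$ shows that $zxc$ is defined. Thus
$zx'$ and $[zx]c$ are defined. By 1.) we may exchange $x,y,c$ with
$x',y',\ov c$, which gives the converse. This proves 2.), and 3.) is its mirror
image.
\end{proof}

\begin{definition}\label{def:moves}
Let $w$ be a non-empty cyclic word over $P$. If $|w|\ge2$, the gap from a
letter $a$ to the next letter $b$ is \emph{open} if $ab$ is defined. The
\emph{contraction} at this gap replaces $ab$ by $[ab]$. We call $w$
\emph{terminal} if it admits no contraction: that is, if it has length one or
has no open gap. There are two moves on terminal words.
\begin{enumerate}
\item A \emph{slide} by $c\in P$ replaces two consecutive letters $xy$ by
$[xc][\ov cy]$, provided both products exist.
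\item A \emph{flip} replaces the word $[ab]$, of length one, by $[ba]$,
provided both products exist.
\end{enumerate}
\end{definition}

By Lemma~\ref{lem:slide}, a slide by $c$ takes a terminal word to a terminal
word, and is undone by a slide by $\ov c$. (For the word $(xy)_\sim$ use the
lemma twice: $yx$ is undefined, hence so is $yx'$, hence so is $y'x'$.) Call
two terminal words \emph{similar} if they are joined by a sequence of slides
or flips. This is an equivalence relation. Similar words have the same length
and determine the same conjugacy class of $U(P)$. The word $\eps$ is similar
only to itself, because $[ab]=\eps$ implies $b=\ov a$, by \eqref{eq:cancel}.

\subsection{The cyclic rewriting system}\label{sec:system}

Put $\Gam=P\setminus\{\eps\}$ and let $1$ denote the empty word. In
\cite{ddm12}, a string rewriting system $S=S(P)$ is completed to a system
$C^\dag(S)$ on cyclic words over $\Gam$. Apart from rules which change nothing,
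$C^\dag(S)$ consists of the following, for all $a,b,c\in\Gam$ such that the
bracketed products exist:
\[
\begin{array}{rcll}
ab&\longrightarrow&1&\text{if }[ab]=\eps,\\
ab&\longrightarrow&[ab]&\text{if }[ab]\ne\eps,\\
ab&\longleftrightarrow&[ac][\ov cb]&\text{if $ab$ is undefined},\\
{[ab]_\sim}&\longleftrightarrow&[ba]_\sim&\text{if }[ab]\ne\eps.
\end{array}
\]
The first three kinds of rule make up $S$, and apply to consecutive letters.
The fourth applies only to an entire cyclic word of length one.

A word or cyclic word over $\Gam$ is \emph{cyclically reduced} if, read
cyclically, it admits no length reducing rule. Geodesics are obviously
cyclically reduced, and the converse is part of Theorem~\ref{thm:perfect}, so
this agrees with the usage of \cite{ddm12}. If we let $\eps$ stand for the
empty word, then the cyclically reduced cyclic words are exactly the terminal
words. On these, the length preserving rules of $C^\dag(S)$ are the slides and
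flips.

Finally, a \emph{preconjugation} of a letter $u$ replaces it by $[[\ov cu]c]$
or by $[\ov c[uc]]$, for some $c\in P$ such that the expression exists. Every
flip is a preconjugation, since $[ba]=[[\ov a[ab]]a]$.

\section{Conjugacy in universal groups}\label{sec:conj}

Fix a pregroup $P$. Any non-empty cyclic word over $P$ can be made terminal by
contractions. The main step is to see how far the outcome depends on the
choices made.

\begin{lemma}\label{lem:root}
The terminal words obtained by contractions from a non-empty cyclic word $w$
all lie in one similarity class, denoted $\rho(w)$.
\end{lemma}

\begin{proof}
We use induction on $|w|$. There is nothing to prove if $w$ is terminal.
Otherwise, for each open gap $i$ let $w_i$ be the result of contracting at $i$.
The class $\rho(w_i)$ exists by induction, and we must show that
$\rho(w_i)=\rho(w_j)$ for any two open gaps $i\ne j$. If $|w|=2$ then $w_i$ and
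$w_j$ differ by a flip. So let $|w|\ge3$.

Say that two distinct open gaps \emph{commute} if they are not adjacent, or if
they are the two inner gaps of a factor $abc$ such that $abc$ is defined. If
$i$ and $j$ commute then contracting at both, in either order, gives the same
word $v$. Hence $\rho(w_i)=\rho(v)=\rho(w_j)$.

We may therefore assume that $i$ and $j$ are the gaps $ab$ and $bc$ of a factor
$abc$, where $abc$ is undefined. Let $z$ be the letter before this factor and
$d$ the letter after it. (If $|w|=3$ then $z=c$ and $d=a$.)

\emph{Case 1 (there is a third open gap $k$).}
If $k$ is adjacent to $i$ then it is the gap $za$, and (P5) for $z,a,b,c$ shows
that $zab$ is defined. So $k$ commutes with $i$, whether adjacent to it or not.
Likewise $k$ commutes with $j$, by (P5) for $a,b,c,d$. Hence
$\rho(w_i)=\rho(w_k)=\rho(w_j)$.

\emph{Case 2 (no other gap is open).}
The product $a[bc]$ is undefined, so Lemma~\ref{lem:slide} applies with
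\[
 x=a,\qquad y=[bc],\qquad x'=[xb]=[ab],\qquad y'=[\ov by]=c.
\]
As $cd$ is undefined, so is $[bc]d$. Thus neither gap beside $[bc]$ is open in
$w_j$. All other gaps of $w_j$ are unchanged from $w$, so $w_j$ is terminal. A
slide by $b$ turns it into $w_i$, and hence $\rho(w_i)=\rho(w_j)$.
\end{proof}

\begin{lemma}\label{lem:class}
Terminal words which are conjugate in $U(P)$ are similar.
\end{lemma}

\begin{proof}
A contraction does not change $\rho$. So $\rho(u_\sim)$ is unchanged when a
defining relation $ab=[ab]$ is applied to the word $u$, and therefore depends
only on the element of $U(P)$ which $u$ represents. Since
$(uv)_\sim=(vu)_\sim$, it depends only on the conjugacy class of that element.
Finally, a terminal word $w$ belongs to $\rho(w)$.
\end{proof}

Next we collect a sequence of slides into one slide at each gap. In the
language of \cite{ddm12}, the result is a \emph{cyclic interleaving}.

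\begin{lemma}\label{lem:collect}
Let $(g_1\cdots g_n)_\sim$ be terminal, with $n\ge2$. Every word similar to it
has the form $(h_1\cdots h_n)_\sim$, where, for some $c_1,\ldots,c_n\in P$ and
all $i$ modulo $n$,
\begin{equation}\label{eq:interleave}
 \ov c_{i-1}g_ic_i\ \text{ is defined}\qquad\text{and}\qquad
 h_i=[\ov c_{i-1}g_ic_i].
\end{equation}
\end{lemma}

\begin{proof}
For the word itself take all $c_i=\eps$. Now suppose that a terminal word
satisfies \eqref{eq:interleave}, and that a slide replaces $h_ih_{i+1}$ by
$[h_id][\ov dh_{i+1}]$. We show that $c_i$ may be replaced by $[c_id]$.

Put $p=[\ov c_{i-1}g_i]$. By \eqref{eq:cancel} we have
\[
 [\ov ph_i]=c_i\qquad\text{and}\qquad[c_{i-1}h_i]=[g_ic_i].
\]
Part 2.) of Lemma~\ref{lem:slide}, for this slide and for $z=\ov p$ and
$z=c_{i-1}$, shows that $c_id$ and $[g_ic_i]d$ are defined. Let $e=[c_id]$. By
(P4), $g_ie$ is defined and
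\[
 [h_id]=[[pc_i]d]=[pe]=[\ov c_{i-1}g_ie].
\]
As $\ov e=[\ov d\,\ov c_i]$, the mirror image of this argument shows that
$\ov eg_{i+1}c_{i+1}$ is defined, with value $[\ov dh_{i+1}]$. Since $n\ge2$,
replacing $c_i$ by $e$ does not alter $c_{i-1}$ or $c_{i+1}$. So the new word
again satisfies \eqref{eq:interleave}, and the lemma follows by induction on
the number of slides.
\end{proof}

The three results of Diekert, Duncan and Myasnikov can now be read off.

\begin{theorem}[{\cite[Theorem~4.4]{ddm12}}]\label{thm:perfect}
For every pregroup $P$, the system $C^\dag(S)$ is geodesically perfect.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:class} and Section~\ref{sec:system}, any two conjugate,
cyclically reduced cyclic words are joined by length preserving rules. In
particular this holds for two geodesics derived from the same word. A maximal
sequence of length reducing steps ends in a cyclically reduced word $u$. This
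word is joined by length preserving rules to a geodesic in its conjugacy class,
so $u$ is itself geodesic.
\end{proof}

\begin{corollary}[{\cite[Corollary~4.5]{ddm12}}]\label{cor:length}
A cyclically reduced word is a shortest representative of its conjugacy class
in $U(P)$. If $g,f\in\Gam^*$ are cyclically reduced and conjugate, then:
\begin{enumerate}
\item $|g|=|f|$;
\item if $|g|\ge2$, at most $|g|$ length preserving steps of $C^\dag(S)$ take
$g_\sim$ to $f_\sim$;
\item if $|g|=1$, a sequence of preconjugations takes $g$ to $f$.
\end{enumerate}
\end{corollary}

\begin{proof}
Minimality of length, and hence statement 1, is contained in
Theorem~\ref{thm:perfect}. By Lemma~\ref{lem:class}, $g_\sim$ and $f_\sim$ are
similar. If $|g|=1$ they are joined by flips, which are preconjugations. If
$g=g_1\cdots g_n$ with $n\ge2$, take $c_1,\ldots,c_n$ from
Lemma~\ref{lem:collect}. For $i=1,\ldots,n$ in turn, slide by $c_i$ at the gap
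after the $i$th letter. All the products required exist by
\eqref{eq:interleave}, and the result is $f_\sim$.
\end{proof}

\begin{theorem}[{\cite[Theorem~4.6]{ddm12}}]\label{thm:main}
Suppose that $g=g_1\cdots g_n$ and $f$ are cyclically reduced words over
$\Gam$ which are conjugate in $U(P)$, and that $n\ge2$. Then there are an index
$i$ and an element $b\in P$ such that $bg_i$ and $g_{i-1}\ov b$ are defined
and, with subscripts modulo $n$,
\[
 f=[bg_i]\,g_{i+1}\cdots g_{i+n-2}\,[g_{i-1}\ov b]\quad\text{in }U(P).
\]
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:class} and~\ref{lem:collect}, the word $f$ is
$h_ih_{i+1}\cdots h_{i+n-1}$ for some $i$, with letters as in
\eqref{eq:interleave}. In $U(P)$ the inner factors $c_j\ov c_j$ cancel, leaving
\[
 f=\ov c_{i-1}\,g_ig_{i+1}\cdots g_{i+n-1}\,c_{i-1}.
\]
Both $\ov c_{i-1}g_i$ and $g_{i-1}c_{i-1}$ are defined, so we may take
$b=\ov c_{i-1}$.
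\end{proof}

\begin{remark}
Stallings' theorem has not been used, and the same argument proves it. Work
with ordinary non-empty words, having gaps only between their letters, and omit
flips. In Lemma~\ref{lem:root} a word of length two now has only one gap, and
conditions on a missing neighbour $z$ or $d$ are void. Hence terminal words
which are equal in $U(P)$ are joined by slides. In particular $P$ embeds in
$U(P)$, and the proof of Lemma~\ref{lem:collect} shows that two such words are
related as in \eqref{eq:interleave}, with $c_0=c_n=\eps$.
\end{remark}

\section{Conjugacy in amalgamated products and HNN-extensions}
\label{sec:examples}

For the two standard examples of pregroups (see \cite[Section~3.1]{ddm12}) the
element $b$ of Theorem~\ref{thm:main} is easy to locate. We use only that
$g_{i-1}\ov b$ and $bg_i$ are defined while $g_{i-1}g_i$ is not.

The group $A*_HB$ is the universal group of $P=A\cup B$, where a product is
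defined when both letters lie in one factor. One of $g_{i-1}$ and $g_i$ lies in
$A\setminus H$ and the other in $B\setminus H$, so $b\in A\cap B=H$. This is
the classical criterion \cite[Theorem~4.6]{mks66} for words of length at least
two.

An HNN-extension with base group $H$ and stable letter $t$ is the universal
group of its subset $P=H\cup HtH\cup Ht^{-1}H$, where a product is defined when
it lies in $P$. Neither $g_{i-1}$ nor $g_i$ lies in $H$. If $b\notin H$, then
$[g_{i-1}\ov b]$ and $[bg_i]$ have even exponent sum in $t$, so both lie in
$H$. This forces $g_{i-1}g_i\in H$, a contradiction. Thus $b\in H$ here too.

The rest of these criteria, and a linear time conjugacy algorithm for finitely
generated virtually free groups, are derived in
\cite[Sections~5 and~6]{ddm12} from the statements of
Corollary~\ref{cor:length} and Theorem~\ref{thm:main}, together with standard
facts on pregroups. We do not repeat those deductions.

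\end{document}
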